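\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\tTd}{\widetilde{\operatorname{Td}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\tB}{\tau_{\rm BCOV}}
\newcommand{\Tlog}{T{\mathcal Y}(-\log Y_{0})}

\begin{document}

\title{Logarithmic tangent bundles and the singularity of BCOV invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

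\begin{abstract}
Yoshikawa proved that, along an algebraic one-parameter degeneration of Calabi-Yau threefolds, the logarithm of the BCOV invariant has a logarithmic singularity with rational coefficient, and he expressed this coefficient on a semi-stable model. We give a short proof, which works throughout with one smooth metric on the logarithmic tangent bundle. It uses neither the theorems on singularities of Quillen metrics nor the norm estimates for variations of Hodge structure, and it yields the coefficient directly as a sum of Euler numbers. We then recover Yoshikawa's expression, correcting one numerical factor.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The BCOV invariant $\tB$ of a Calabi-Yau threefold was constructed by Fang-Lu-Yoshikawa \cite{FLY08} as the mathematical counterpart of the genus one amplitude of Bershadsky-Cecotti-Ooguri-Vafa \cite{BCOV94}. The complex Hessian of $\log\tB$ on the moduli space is known, so the determination of $\tB$ rests on its boundary behavior. In \cite{FLY08}, $\log\tB$ was shown to have a logarithmic singularity along every algebraic one-parameter degeneration. Yoshikawa \cite{Y14} proved that the coefficient is rational and gave a formula for it. Eriksson, Freixas i Montplet and Mourougane \cite{EFM18}, \cite{EFM21} extended the theory to all dimensions and refined the error term. An expression by vanishing cycles has recently been obtained in \cite{EF26}.

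These works follow a common plan. The Quillen metric is studied on the K\"ahler extension of the determinant of cohomology, by means of the singularity theorem of \cite{Y07}. That theorem rests on the Bismut-Lebeau formula, a resolution of the Gauss map, and Barlet's expansion of fiber integrals. The $L^{2}$-metric is studied on the logarithmic extension, by means of the asymptotic theory of variations of Hodge structure \cite{Sch73}. Finally the two extensions are compared. In this article we give a more direct proof of Yoshikawa's theorems, which we now state.

Let $f\colon\cX\to C$ be a surjective morphism from an irreducible projective fourfold to a compact Riemann surface. Suppose that, outside a finite set $\Delta_{f}\subset C$, it is smooth and its fibers $X_{t}$ are Calabi-Yau threefolds. Fix $0\in\Delta_{f}$ and a local parameter $t$ at $0$. Let $g\colon(\cY,Y_{0})\to(B,0)$ be a semi-stable reduction \cite{KKMS73}, and let $\nu$ be the local degree of $(B,0)\to(C,0)$. Thus $\cY$ is a smooth projective fourfold, $Y_{0}=D_{1}+\cdots+D_{r}$ is a reduced normal crossing divisor with smooth components, and $Y_{s}\cong X_{s^{\nu}}$ for small $s\neq0$. Write $D_{i}^{\circ}$ (resp.\ $D_{ij}^{\circ}$) for the set of points of $D_{i}$ (resp.\ $D_{i}\cap D_{j}$) that lie on no other component. A generator of $g_{*}K_{\cY}$ near $0$ is a canonical form, whose divisor
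$$
\fK=\sum_{i}b_{i}D_{i},\qquad \min_{i}b_{i}=0,
$$
is the normalized canonical divisor of \cite{Y14}.

\begin{theorem}\label{main1}
As $t\to0$,
$$
\log\tB(X_{t})=\alpha\log|t|^{2}+O\left(\log(-\log|t|)\right),
$$
where $\alpha$ is the rational number
\begin{equation}\label{alpha}
\alpha=\frac{1}{12\nu}\Bigl\{\sum_{i<j}\chi(D_{ij}^{\circ})-\sum_{i}b_{i}\,\chi(D_{i}^{\circ})\Bigr\}.
\end{equation}
\end{theorem}

Yoshikawa's formula for $\alpha$ involves the following objects, all taken over a neighborhood of $0\in B$. Set $\cQ=\Omega^{1}_{\cY/B}(\log)/\Omega^{1}_{\cY/B}$. This sheaf is supported on $Y_{0}$, and we denote its Euler characteristic by $\chi(\cQ)$. Let $\sigma\colon\widetilde{\cY}\to\cY$ be a smooth blowing-up over the critical locus of $g$ on which the Gauss map $y\mapsto\ker dg_{y}$ becomes a morphism $\widetilde{\mu}\colon\widetilde{\cY}\to{\bf P}(T\cY)^{\lor}$. Let $U$ and $H$ be the pull-backs by $\widetilde{\mu}$ of the universal hyperplane bundle and the universal quotient line bundle. The exceptional divisor $E$ is defined by the pull-back of the Jacobian ideal of $g$, as in \cite[\S3]{Y07}. If $\sigma^{*}Y_{0}=\sum m_{F}F$, set $\varSigma=\sum(m_{F}-1)F$. Define
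$$
a_{p}=\sum_{j=0}^{p}(-1)^{p-j}\int_{E}\Td(U)\,\frac{\Td(H)-e^{-(p-j)c_{1}(H)}}{c_{1}(H)}\,\sigma^{*}\ch(\Omega^{j}_{\cY}),
$$
$$
\rho=-3a_{0}+a_{1}-\chi(\cQ)+\frac{1}{12}\int_{\varSigma}c_{3}(U),
\qquad
\kappa=\int_{\sigma^{*}\fK}c_{3}(U).
$$

\begin{theorem}\label{main2}
One has $\alpha=(\rho-\kappa/12)/\nu$.
\end{theorem}

These statements contain \cite[Ths.\,0.1 and 0.2]{Y14}, with one correction: the arXiv text of \cite{Y14} has $2a_{1}$ in place of $a_{1}$ in the definition of $\rho$. The factor $2$ is a slip in the last step of the proof of \cite[Th.\,3.7]{Y14}, where the subtraction should read
$$
(-a_{1}+2a_{2}-3a_{3})-(3a_{0}-2a_{1}+2a_{2}-3a_{3}+\chi(\cQ))=-3a_{0}+a_{1}-\chi(\cQ).
$$
Example~\ref{ex} shows that the correction is necessary.

Our proof of Theorem~\ref{main1} uses only the logarithmic extension, and it has three steps.
\begin{itemize}
\item[(1)] The $L^{2}$-metric depends only on the K\"ahler class. Computing it with a metric of Poincar\'e type gives an upper bound, and Serre duality gives the lower bound.
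\item[(2)] The bundles $T\cY$ and $\Tlog$ are a quotient and a subbundle of a single vector bundle. Hence the Bott-Chern class comparing them is, up to a smooth form, an explicit combination of logarithms of equations of the $D_{i}$.
\item[(3)] When the K\"ahler metric of the fiber is replaced by the logarithmic metric, the resulting anomaly cancels the integral in the correction factor of $\tB$. The integrals that remain are elementary.
\end{itemize}
Apart from semi-stable reduction and textbook material, we quote three results, all of which the earlier proofs also need. These are the anomaly formula and smoothness theorem for Quillen metrics, the Bismut-Lebeau formula for a smooth divisor, and Steenbrink's local freeness theorem. None of them concerns the behavior of a metric near a singular fiber. The Gauss map enters only at the end, because it occurs in the statement of Theorem~\ref{main2}.

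Several ingredients are borrowed. Applying the Bismut-Lebeau formula to $Y_{s}\subset\cY$ is an idea of Bismut \cite[\S5]{Bi97}, followed in \cite[\S5]{Y07}. The Poincar\'e type metric goes back to Carlson-Griffiths \cite{CG72}, and its use in Hodge theory to Zucker \cite{Zu79}. Step (2) lifts to Bott-Chern classes the usual comparison of Todd classes by the residue sequence, for which see \cite{EV02}, \cite{Mo22}. Bott-Chern classes of more general degenerate metrics are studied, by other means, in \cite{Y26}. The value \eqref{alpha} is not claimed to be new. When $\fK=0$, it is \cite[Th.\,A]{EFM21} after inclusion-exclusion, and \cite[Th.\,6.5]{EFM21} treats all normal crossing degenerations.

Section~\ref{s1} recalls the definitions and the quoted theorems on Quillen metrics. Section~\ref{s2} estimates the $L^{2}$-metric. Theorem~\ref{main1} is proved in Section~\ref{s3} and Theorem~\ref{main2} in Section~\ref{s4}. Section~\ref{s5} applies the result to ordinary double points.

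\section{Quillen metrics and BCOV invariants}\label{s1}

\subsection{Bott-Chern classes}
Set $dd^{c}=\frac{\sqrt{-1}}{2\pi}\partial\bar{\partial}$. We identify a Hermitian metric on a tangent bundle with its $(1,1)$-form. For a characteristic class $\phi$ and a metric $h$ on a holomorphic vector bundle, $\phi(h)$ denotes the Chern-Weil form.

We use the standard properties of Bott-Chern classes \cite[I]{BGS88}, \cite[\S1]{GS90}. Two metrics $h,k$ on a bundle determine a class $\widetilde{\phi}(h,k)$ of smooth forms modulo ${\rm Im}\,\partial+{\rm Im}\,\bar{\partial}$, with $dd^{c}\widetilde{\phi}(h,k)=\phi(h)-\phi(k)$. It is compatible with restriction and with tensor operations, and
\begin{equation}\label{bc1}
\begin{gathered}
\widetilde{c}_{1}(h,k)=\log\frac{\det k}{\det h},
\qquad
\widetilde{\phi}(h,k)+\widetilde{\phi}(k,l)=\widetilde{\phi}(h,l),
\\
\widetilde{\phi\psi}(h,k)=\widetilde{\phi}(h,k)\,\psi(h)+\phi(k)\,\widetilde{\psi}(h,k).
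\end{gathered}
\end{equation}
In the last rule, $\phi$ and $\psi$ may be evaluated on different bundles.

An exact sequence $\cS\colon0\to F'\to F\to F''\to0$ with metrics $h',h,h''$ determines a class $\tTd_{\cS}(h'\oplus h'',h)$. It equals $\tTd(h'\oplus h'',h)$ if $\cS$ is the split sequence with $F=F'\oplus F''$. For other metrics $k',k,k''$,
\begin{equation}\label{bc2}
\tTd_{\cS}(k'\oplus k'',k)=\tTd(k'\oplus k'',h'\oplus h'')+\tTd_{\cS}(h'\oplus h'',h)+\tTd(h,k).
\end{equation}

\subsection{Quillen metrics}
Let $M$ be a projective manifold with a K\"ahler metric $\gamma$, and let $(\xi,h_{\xi})$ be a holomorphic Hermitian vector bundle on $M$. Let $\zeta_{q}$ be the spectral zeta function of the $\bar{\partial}$-Laplacian on $\xi$-valued $(0,q)$-forms. Harmonic forms define the $L^{2}$-metric on the line $\lambda(\xi)=\bigotimes_{q}(\det H^{q}(M,\xi))^{(-1)^{q}}$. The analytic torsion and the Quillen metric are
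$$
\tau(M,\xi)=\exp\Bigl\{-\sum_{q}(-1)^{q}q\,\zeta_{q}'(0)\Bigr\},
\qquad
\|\cdot\|^{2}_{Q,h_{\xi}}=\tau(M,\xi)\,\|\cdot\|^{2}_{L^{2}}.
$$

\begin{theorem}[Bismut-Gillet-Soul\'e \cite{BGS88}]\label{BGS}
{\rm(1)} For two metrics $h_{\xi},k_{\xi}$ on $\xi$,
$$
\log\bigl(\|\cdot\|^{2}_{Q,k_{\xi}}/\|\cdot\|^{2}_{Q,h_{\xi}}\bigr)=\int_{M}\Td(\gamma)\,\widetilde{\ch}(h_{\xi},k_{\xi}).
$$
{\rm(2)} For a holomorphic Hermitian bundle on the product of $M$ with a disc, the fiberwise Quillen metrics form a smooth metric on the determinant of its derived direct image on the disc.
\end{theorem}

Let $Y\subset M$ be a smooth divisor and set $\gamma_{Y}=\gamma|_{Y}$. Let $h_{L}$ be a metric on $L=\cO(Y)$, let $1_{L}$ be the canonical section, and let $\cS$ be the normal sequence $0\to TY\to TM|_{Y}\to L|_{Y}\to0$. The line $\lambda(\xi|_{Y})\cong\lambda(\xi)\otimes\lambda(\xi\otimes L^{-1})^{-1}$ has two Quillen metrics, $\|\cdot\|_{Y}$ computed on $Y$ and $\|\cdot\|_{M}$ computed on $M$.

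\begin{theorem}[Bismut-Lebeau {\cite[Th.\,0.1]{BL91}}]\label{BL}
There is a number $R$, depending only on the ranks and Chern classes of $TM$, $L$, $\xi$, such that
$$
\log\frac{\|\cdot\|^{2}_{Y}}{\|\cdot\|^{2}_{M}}
=-\int_{M}\frac{\Td(\gamma)\ch(h_{\xi})}{\Td(h_{L})}\log\|1_{L}\|^{2}
-\int_{Y}\tTd_{\cS}(\gamma_{Y}\oplus h_{L},\gamma)\frac{\ch(h_{\xi})}{\Td(h_{L})}+R.
$$
\end{theorem}

The signs are those of \cite[(5.5)]{Y07}. In \cite{BL91}, $h_{L}|_{Y}$ is the quotient metric of $\gamma$, but this restriction is immaterial. Indeed, put $\phi=c_{1}/\Td$, so that $\ch(L^{-1})=1-\phi(L)$. If $h_{L}$ is replaced by $k_{L}$, both sides change by $-\int_{M}\Td(\gamma)\ch(h_{\xi})\widetilde{\phi}(h_{L},k_{L})$. For the left side this is Theorem~\ref{BGS}\,(1). For the right side it follows from \eqref{bc1}, \eqref{bc2} and the Poincar\'e-Lelong formula.

\subsection{The BCOV invariant}
Let $X$ be a Calabi-Yau threefold, so that $K_{X}\cong\cO_{X}$ and $h^{0,1}=h^{0,2}=0$. Let $\gamma$ be a K\"ahler metric and $\eta\neq0$ a holomorphic $3$-form. Set $|\eta|^{2}_{\gamma}=\sqrt{-1}\,\eta\wedge\overline{\eta}/(\gamma^{3}/3!)$. Volumes and $L^{2}$-norms refer to the measure $(2\pi)^{-3}\gamma^{3}/3!$. Let ${\rm Vol}_{L^{2}}(H^{2}(X,{\bf Z}))$ be the Gram determinant of the lattice $H^{2}(X,{\bf Z})/{\rm torsion}$ for the $L^{2}$-metric.

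\begin{definition}[\cite{FLY08}; see {\cite[\S1.2]{Y14}}]\label{def}
The BCOV invariant of $X$ is
$$
\tB(X)=\frac{{\rm Vol}(X)^{-3+\chi(X)/12}}{{\rm Vol}_{L^{2}}(H^{2}(X,{\bf Z}))}\,A(X,\gamma)\prod_{p}\tau(X,\Omega_{X}^{p})^{(-1)^{p}p},
$$
where
$$
\log A(X,\gamma)=-\frac{1}{12}\int_{X}\log\Bigl(|\eta|_{\gamma}^{2}\,\frac{{\rm Vol}(X)}{\|\eta\|^{2}_{L^{2}}}\Bigr)c_{3}(\gamma).
$$
It does not depend on $\gamma$ or $\eta$.
\end{definition}

For a bundle $F$ of rank $3$, put $\psi(F)=\sum_{p}(-1)^{p}p\,\ch(\Lambda^{p}F^{\lor})$. In terms of Chern roots $w_{j}$, this is the derivative of $\prod_{j}(1-ze^{-w_{j}})$ at $z=1$. We obtain the identity of \cite{BCOV94}:
\begin{equation}\label{Tdpsi}
\psi\Td=-\sum_{j}\frac{w_{j}}{e^{w_{j}}-1}\prod_{l\neq j}w_{l}
=-c_{2}+\frac{3}{2}c_{3}-\frac{1}{12}c_{1}c_{3}+(\text{degree}>4).
\end{equation}

\section{The $L^{2}$-metric on logarithmic Hodge bundles}\label{s2}

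\subsection{Set up}
Let $g\colon\cY\to B$ be as in the Introduction. Let $(\varDelta,s)$ be a small coordinate disc centered at $0$, which we shrink when necessary. We regard $g$ as a function on $\cY_{\varDelta}=g^{-1}(\varDelta)$.

After blowing up $\cY$ away from $\cY_{\varDelta}$, we may assume that all singular fibers have normal crossing support. Then $\Omega^{1}_{\cY/B}(\log)$ is a vector bundle of rank $3$ on all of $\cY$. We denote its dual by $T$. On $\cY_{\varDelta}$ there is an exact sequence of vector bundles
\begin{equation}\label{logseq}
0\longrightarrow T\longrightarrow\Tlog\xrightarrow{\ dg\ }\cO(-Y_{0})\longrightarrow0.
\end{equation}
Here $\cO(-Y_{0})$ is trivial, and $T|_{Y_{s}}=TY_{s}$ for $s\neq0$. Since $Y_{0}$ is reduced, $\Lambda^{3}T^{\lor}=K_{\cY/B}$ on $\cY_{\varDelta}$.

\begin{theorem}[Steenbrink \cite{St76}, \cite{St77}]\label{St}
For all $p,q$, the sheaf $R^{q}g_{*}\Lambda^{p}T^{\lor}$ is locally free on $\varDelta$.
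\end{theorem}

Consequently these sheaves commute with base change. By relative Serre duality, $R^{q}g_{*}\Lambda^{p}T^{\lor}$ and $R^{3-q}g_{*}\Lambda^{3-p}T^{\lor}$ are dual bundles on $\varDelta$.

Fix a K\"ahler metric $\gamma$ on $\cY$. Choose metrics on the bundles $\cO(D_{i})$ so that the canonical sections $1_{D_{i}}$ satisfy
$$
\ell_{i}:=\log\|1_{D_{i}}\|^{2}\leq-1.
$$
Let $x_{i}$ be the Chern form of $\cO(D_{i})$. It is smooth on $\cY$ and equals $-dd^{c}\ell_{i}$ off $D_{i}$. Define
$$
h=\gamma+\frac{\sqrt{-1}}{2\pi}\sum_{i}\partial\ell_{i}\wedge\bar{\partial}\ell_{i}.
$$
If $z_{i}$ is a local equation of $D_{i}$, then $\partial\ell_{i}-dz_{i}/z_{i}$ is smooth. Hence $h$ is a smooth, positive definite metric on $\Tlog$. Let $h_{T}$ be a metric on $T$ which is induced by $h$ on $\cY_{\varDelta}$. For $s\neq0$, write $\gamma_{s}$ and $h_{s}$ for the metrics induced on $TY_{s}$.

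\subsection{The $L^{2}$-length of a frame}

\begin{proposition}\label{L2}
Let $e_{1},\dots,e_{m}$ be a holomorphic frame of $R^{q}g_{*}\Lambda^{p}T^{\lor}$ on $\varDelta$. For the $L^{2}$-metric defined by $\gamma_{s}$,
$$
\log\|e_{1}(s)\wedge\cdots\wedge e_{m}(s)\|_{L^{2}}=O\left(\log(-\log|s|)\right)\qquad(s\to0).
$$
\end{proposition}

\begin{proof}
Put $N=-\log|s|$. On $\cY\setminus Y_{0}$ consider the closed form
$$
\gamma'=\gamma-\epsilon\sum_{i}dd^{c}\log(-\ell_{i})
=\gamma+\epsilon\sum_{i}\frac{x_{i}}{\ell_{i}}+\epsilon\,\frac{\sqrt{-1}}{2\pi}\sum_{i}\frac{\partial\ell_{i}\wedge\bar{\partial}\ell_{i}}{\ell_{i}^{2}}.
$$
Fix $\epsilon>0$ so small that the sum of the first two terms is at least $\gamma/2$. On $Y_{s}$ we have $\sum_{i}\ell_{i}=-2N+O(1)$, so $1\leq|\ell_{i}|\leq2N+O(1)$. Therefore
$$
c^{-1}N^{-2}h_{s}\leq\gamma'|_{Y_{s}}\leq c\,h_{s}
$$
with $c>0$ independent of $s$. In particular, $\gamma'|_{Y_{s}}$ is a K\"ahler form cohomologous to $\gamma_{s}$. By the Lefschetz decomposition and the Hodge-Riemann relations, the two forms define the same $L^{2}$-metric on $H^{q}(Y_{s},\Omega^{p})$.

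Since $\varDelta$ is Stein, $e_{j}$ is represented by a smooth $\bar{\partial}$-closed $(0,q)$-form on $\cY_{\varDelta}$ with values in $\Lambda^{p}T^{\lor}$. Its restriction to $Y_{s}$ has pointwise norm $O(1)$ for $h_{s}$, hence $O(N^{p+q})$ for $\gamma'$. The volume of $(Y_{s},\gamma')$ is constant, and the harmonic representative minimizes the norm. Thus $\|e_{j}(s)\|_{L^{2}}=O(N^{p+q})$, and $\|e_{1}\wedge\cdots\wedge e_{m}\|_{L^{2}}$ is bounded by a power of $N$.

The same bound holds for the dual frame $e_{1}^{*},\dots,e_{m}^{*}$ of $R^{3-q}g_{*}\Lambda^{3-p}T^{\lor}$. Serre duality on $Y_{s}$ is an isometry up to a universal factor. So the product $\|e_{1}\wedge\cdots\wedge e_{m}\|_{L^{2}}\|e_{1}^{*}\wedge\cdots\wedge e_{m}^{*}\|_{L^{2}}$ is a positive constant, which gives the lower bound.
\end{proof}

\section{The singularity of the BCOV invariant}\label{s3}

\subsection{Asymptotic behavior of fiber integrals}
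The following lemma is known in greater generality; see \cite{Ba82} and, for closed forms, \cite[\S4]{Y07}. In the semi-stable case it has a direct proof.

\begin{lemma}\label{fib}
Let $\theta$ be a smooth $6$-form on $\cY_{\varDelta}$. As $s\to0$,
$$
\int_{Y_{s}}\theta=O(1),\qquad
\int_{Y_{s}}\ell_{i}\,\theta=\Bigl(\int_{D_{i}}\theta\Bigr)\log|s|^{2}+O(1).
$$
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $\theta$ has compact support in a coordinate polydisc on which $g=z_{0}\cdots z_{k}$, with $k\leq3$. Up to a null set, $Y_{s}$ is there the disjoint union of the regions $R_{j}$ $(0\leq j\leq k)$ on which $|z_{j}|$ is strictly the smallest of $|z_{0}|,\dots,|z_{k}|$. The region $R_{j}$ is the graph of $z_{j}=s/\prod_{l\leq k,\,l\neq j}z_{l}$ over an open subset of $\{z_{j}=0\}$, and its slopes $|z_{j}/z_{l}|$ are at most $1$. Hence the volume of $R_{j}$ is bounded uniformly in $s$, and so are the integrals over $R_{j}$ of $\bigl|\log|z_{l}|\bigr|$ for $l\neq j$.

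This proves the first assertion, and also the second if $D_{i}$ misses the polydisc. Otherwise we may assume $D_{i}=\{z_{0}=0\}$, so that $\ell_{i}=\log|z_{0}|^{2}+O(1)$. Writing $\log|z_{0}|^{2}=\log|s|^{2}-\sum_{l=1}^{k}\log|z_{l}|^{2}$ on $R_{0}$, we get
$$
\int_{Y_{s}}\ell_{i}\,\theta=\Bigl(\int_{R_{0}}\theta\Bigr)\log|s|^{2}+O(1).
$$
Over the part of $D_{i}$ where $|z_{1}|,\dots,|z_{k}|\geq|s|^{1/5}$, the graph has height at most $|s|^{2/5}$ and slopes at most $|s|^{1/5}$; in particular it lies in $R_{0}$. The rest of $D_{i}$ has volume $O(|s|^{2/5})$. Thus $\int_{R_{0}}\theta=\int_{D_{i}}\theta+O(|s|^{1/5})$.
\end{proof}

\subsection{Asymptotic behavior of the Bott-Chern class}
On $\cY_{\varDelta}\setminus Y_{0}$, the sequence \eqref{logseq} becomes
$$
\cS\colon\quad0\longrightarrow T\longrightarrow T\cY\xrightarrow{\ dg\ }\cO\longrightarrow0.
$$
We denote a metric on $\cO$ by the squared norm of the section $1$. For Bott-Chern classes on $\cY_{\varDelta}\setminus Y_{0}$, the sign $\equiv$ means that the difference is represented by a form that is smooth on $\cY_{\varDelta}$. Define smooth closed forms
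$$
P_{i}=\frac{\Td(x_{i})-1}{x_{i}}\prod_{j<i}\Td(x_{j}),
\qquad\text{so that}\qquad
\sum_{i}x_{i}P_{i}=\prod_{i}\Td(x_{i})-1.
$$

\begin{proposition}\label{BC}
One has
$$
\tTd_{\cS}(h_{T}\oplus1,\gamma)\equiv\Td(h)\sum_{i}\ell_{i}P_{i}-\frac{1}{2}\Td(h_{T})\log|g|^{2}.
$$
\end{proposition}

\begin{proof}
By \eqref{bc2}, the left side equals
$$
\tTd(h_{T}\oplus1,h_{T}\oplus|g|^{-2})+\tTd_{\cS}(h_{T}\oplus|g|^{-2},h)+\tTd(h,\gamma).
$$
The metrics $1$ and $|g|^{-2}$ are flat, so the first term is $-\frac{1}{2}\Td(h_{T})\log|g|^{2}$ by \eqref{bc1}. The second term is $\equiv0$, because it is the class of \eqref{logseq} with three metrics that are smooth on $\cY_{\varDelta}$.

For the third term, let $W\subset T\cY\oplus\bigoplus_{i}\cO(D_{i})$ be the sheaf of those $(v,u_{1},\dots,u_{r})$ for which every $u_{i}-v(z_{i})/z_{i}$ is holomorphic. Here $z_{i}$ is a local equation of $D_{i}$, whose choice does not matter. The two projections give exact sequences
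\begin{equation}\label{W}
\begin{gathered}
0\to\cO^{\oplus r}\to W\to T\cY\to0,
\\
0\to\Tlog\to W\to\textstyle\bigoplus_{i}\cO(D_{i})\to0.
\end{gathered}
\end{equation}
The first is the Atiyah extension of the bundles $\cO(D_{i})$, and it shows that $W$ is locally free. The second is exact on the right because the $z_{i}$ vanishing at a point are part of a coordinate system.

Off $Y_{0}$ we have $W=T\cY\oplus\cO^{\oplus r}$, and both sequences are the split ones. Choose a smooth metric $h_{W}$ on $W$, and write $e^{\ell}=\bigoplus_{i}e^{\ell_{i}}$ for the metric of $\bigoplus_{i}\cO(D_{i})$. Then $\tTd(\gamma\oplus1,h_{W})$ and $\tTd(h\oplus e^{\ell},h_{W})$ are the restrictions of the Bott-Chern classes of the two sequences \eqref{W} with smooth metrics. Both are therefore $\equiv0$. By \eqref{bc1},
$$
\tTd(h,\gamma)=\tTd(h\oplus1,\gamma\oplus1)\equiv\tTd(h\oplus1,h\oplus e^{\ell})=\Td(h)\sum_{i}\ell_{i}P_{i}.
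$$
Adding the three terms proves the proposition.
\end{proof}

\subsection{Asymptotic behavior of the Quillen metric}
The next argument is that of \cite[\S5]{Bi97} and \cite[\S5]{Y07}.

\begin{lemma}\label{Q}
Let $(\xi,h_{\xi})$ be a holomorphic Hermitian bundle on $\cY$, and let $\varsigma$ be a frame of $\det Rg_{*}\xi$ on $\varDelta$. For the Quillen metric on $(Y_{s},\gamma_{s})$,
$$
\log\|\varsigma(s)\|^{2}_{Q,h_{\xi}}=-\int_{Y_{s}}\tTd_{\cS}(\gamma_{s}\oplus1,\gamma)\ch(h_{\xi})+O(1)\qquad(s\to0).
$$
\end{lemma}

\begin{proof}
Let $\Gamma\subset\cY\times\varDelta$ be the graph of $g$. Give $\cO(\Gamma)$ a smooth metric such that $\|1_{\Gamma}\|^{2}=|g-s|^{2}$ near $Y_{0}\times\{0\}$. The resolution $\xi(-\Gamma)\to\xi$ of $\xi|_{\Gamma}$ identifies $\varsigma$ with a frame of the line bundle on $\varDelta$ with fibers $\lambda(\xi)\otimes\lambda(\xi(-Y_{s}))^{-1}$. By Theorem~\ref{BGS}\,(2), $\log\|\varsigma(s)\|^{2}_{\cY}$ is bounded near $0$.

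Apply Theorem~\ref{BL} to $Y_{s}\subset\cY$. For small $s\neq0$, the normal sequence is $\cS|_{Y_{s}}$, with the flat metric $1$ on the normal bundle. The number $R$ does not depend on $s$. It remains to bound the integral over $\cY$, and for this it suffices to bound $\log|g-s|$ in $L^{1}$ on each polydisc where $g=z_{0}\cdots z_{k}$. This function is uniformly bounded above. By Jensen's formula, its mean under the rotations of $z_{0}$ is at least the integrable function $\log|g|$. The bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
Let $\varsigma_{p}$ be a frame of $\det Rg_{*}\Lambda^{p}T^{\lor}$ and $\eta$ a frame of $g_{*}\Lambda^{3}T^{\lor}$ on $\varDelta$. For functions of $s$, the sign $\sim$ means equality up to $O(\log(-\log|s|))$.

{\em (Step 1)}
The volume of $(Y_{s},\gamma_{s})$ is constant. Since $h^{0,2}=0$, the $L^{2}$-metric on $H^{2}(Y_{s},{\bf R})$ is determined by the cup product and the flat class $[\gamma_{s}]$. So ${\rm Vol}_{L^{2}}(H^{2}(Y_{s},{\bf Z}))$ is constant as well. By Proposition~\ref{L2}, $\log\|\varsigma_{p}\|_{L^{2}}\sim0$ and $\log\|\eta\|_{L^{2}}\sim0$. Definition~\ref{def} gives
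\begin{equation}\label{e1}
\log\tB(Y_{s})\sim\sum_{p}(-1)^{p}p\log\|\varsigma_{p}\|^{2}_{Q,\gamma_{s}}-\frac{1}{12}\int_{Y_{s}}\log|\eta|^{2}_{\gamma_{s}}\,c_{3}(\gamma_{s}),
\end{equation}
where the subscript of the Quillen norm indicates the metric used on $\Omega^{p}_{Y_{s}}$.

{\em (Step 2)}
Change this metric from $\gamma_{s}$ to $h_{s}$ by Theorem~\ref{BGS}\,(1), and apply Lemma~\ref{Q} to $\Lambda^{p}T^{\lor}$ with the metric induced by $h_{T}$. Up to $O(1)$, the sum in \eqref{e1} becomes
$$
-\int_{Y_{s}}\Td(\gamma_{s})\,\widetilde{\psi}(\gamma_{s},h_{s})-\int_{Y_{s}}\tTd_{\cS}(\gamma_{s}\oplus1,\gamma)\,\psi(h_{s}).
$$
By \eqref{bc2} and the product rule in \eqref{bc1}, this equals
$$
-\int_{Y_{s}}\widetilde{\psi\Td}(\gamma_{s},h_{s})-\int_{Y_{s}}\tTd_{\cS}(h_{T}\oplus1,\gamma)\,\psi(h_{T}).
$$
Only the degree $4$ part $-c_{1}c_{3}/12$ of \eqref{Tdpsi} contributes to the first integral. On $Y_{s}$ we have $\widetilde{c}_{1}(\gamma_{s},h_{s})=\log|\eta|^{2}_{\gamma_{s}}-\log|\eta|^{2}_{h_{s}}$ and $c_{1}(h_{s})=dd^{c}\log|\eta|^{2}_{h_{s}}$. Hence Stokes' theorem gives
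\begin{align*}
\int_{Y_{s}}\widetilde{c_{1}c_{3}}(\gamma_{s},h_{s})
&=\int_{Y_{s}}\widetilde{c}_{1}(\gamma_{s},h_{s})\,c_{3}(\gamma_{s})+\int_{Y_{s}}\log|\eta|^{2}_{h_{s}}\,dd^{c}\widetilde{c}_{3}(\gamma_{s},h_{s})
\\
&=\int_{Y_{s}}\log|\eta|^{2}_{\gamma_{s}}\,c_{3}(\gamma_{s})-\int_{Y_{s}}\log|\eta|^{2}_{h_{s}}\,c_{3}(h_{s}).
\end{align*}
The term containing $\gamma_{s}$ cancels the last term of \eqref{e1}, and we are left with
\begin{equation}\label{e2}
\log\tB(Y_{s})\sim-\frac{1}{12}\int_{Y_{s}}\log|\eta|^{2}_{h_{T}}\,c_{3}(h_{T})-\int_{Y_{s}}\tTd_{\cS}(h_{T}\oplus1,\gamma)\,\psi(h_{T}).
\end{equation}

{\em (Step 3)}
The section $\eta$ of $\Lambda^{3}T^{\lor}$ has divisor $\fK$, so $\log|\eta|^{2}_{h_{T}}-\sum_{i}b_{i}\ell_{i}$ is smooth. By Lemma~\ref{fib}, the first integral in \eqref{e2} is $(\int_{\fK}c_{3}(T))\log|s|^{2}+O(1)$.

By \eqref{logseq}, the form $\Td(h)$ represents $\Td(T)$ on each $D_{i}$. The class of $Y_{s}$ is $y=\sum_{i}x_{i}$. By Proposition~\ref{BC} and Lemma~\ref{fib}, the second integral in \eqref{e2} is therefore
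$$
\Bigl(\int_{\cY}\Bigl\{\prod_{i}\Td(x_{i})-1-\frac{y}{2}\Bigr\}\,\psi(T)\Td(T)\Bigr)\log|s|^{2}+O(1).
$$
Since $y^{2}=0$ in cohomology, the class in braces begins with $\frac{1}{12}\sum_{i<j}x_{i}x_{j}$. By \eqref{Tdpsi}, $\psi(T)\Td(T)$ begins with $-c_{2}(T)$. As $\dim\cY=4$, only these leading terms contribute. Thus
\begin{equation}\label{e3}
\log\tB(Y_{s})\sim\frac{1}{12}\Bigl\{\sum_{i<j}\int_{D_{i}\cap D_{j}}c_{2}(T)-\int_{\fK}c_{3}(T)\Bigr\}\log|s|^{2}.
\end{equation}

Let $D$ be $D_{i}$ or $D_{i}\cap D_{j}$. The bundle $\Tlog|_{D}$ is an extension of the logarithmic tangent bundle of $(D,D\setminus D^{\circ})$ by a trivial bundle. By \eqref{logseq} and the logarithmic Gauss-Bonnet formula, $\int_{D}c_{\dim D}(T)=\chi(D^{\circ})$. Substituting $t=s^{\nu}$ in \eqref{e3} completes the proof. \qed

\section{Comparison with the formula given by the Gauss map}\label{s4}

\subsection{Proof of Theorem~\ref{main2}}
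We may assume that $\sigma$ is an isomorphism away from $Y_{0}$. We omit $\sigma^{*}$, and we identify classes of top degree with their integrals. Put $c_{k}=c_{k}(T)$, and let $n_{k}$ be the $k$-th elementary symmetric function of the classes $x_{i}$. Note that $yx_{i}=0$ for all $i$. By \eqref{e3}, we must show that
\begin{equation}\label{goal}
12\rho-\kappa=n_{2}c_{2}-\fK c_{3}.
\end{equation}

{\em (Step 1)}
We first check that $\int_{\varSigma}c_{3}(U)=\int_{E}c_{3}(U)$. Only prime divisors whose image under $\widetilde{\mu}$ has dimension $3$ contribute. These correspond to divisors on the normalized graph of the Gauss map, so they occur on every $\widetilde{\cY}$, with the same multiplicities. For this check we may therefore use the blowing-up of the strata of $Y_{0}$ in order of increasing dimension. It makes the Jacobian ideal $(g/z_{0},\dots,g/z_{k})$ principal, since the $z_{j}$ become locally totally ordered by divisibility. Along a stratum where $k+1$ components meet, $g$ has order $k+1$ and this ideal has order $k$. Hence $\varSigma=E$ for this resolution.

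{\em (Step 2)}
Over $\varDelta\setminus\{0\}$ we have $U=T$. By gluing, $U$ extends to a bundle of rank $3$ on $\widetilde{\cY}$ which equals $T$ off the central fiber. Over $\varDelta$, the sequence \eqref{logseq} injects into
$$
0\longrightarrow U\longrightarrow T\cY\xrightarrow{\ dg\ }\cO(-E)\longrightarrow0,
$$
and $H=\cO(-E)$. The three cokernels are supported on the central fiber and form a short exact sequence. By \eqref{W}, the middle one has class $\sum_{i}(\cO(D_{i})-1)$. This gives an equality of virtual bundles of rank $3$ on $\widetilde{\cY}$:
$$
V:=U+\cO(-E)-1=T+\sum_{i}(\cO(D_{i})-1)+\cO(-Y_{0})-1.
$$
Over $\varDelta$ we have $V=T\cY-1$. Put $u_{k}=c_{k}(U)$ and $v_{k}=c_{k}(V)$. From $c(V)=c(U)(1-E)=c(T)(1+n_{2}+n_{3}+n_{4})$ and $u_{4}=c_{4}=0$, we obtain
\begin{equation}\label{v}
v_{1}=c_{1}=u_{1}-E,\qquad v_{3}=c_{3}+n_{2}c_{1}+n_{3},\qquad v_{4}=n_{2}c_{2}+n_{3}c_{1}+n_{4}.
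\end{equation}

{\em (Step 3)}
Integration over $E$ is multiplication by $-c_{1}(\cO(-E))$. So the definition of $a_{p}$ reads
$$
a_{0}=\int\{\Td(U)-\Td(V)\},\qquad
a_{1}=\int\{\Td(U)\ch(U^{\lor})-\Td(V)\ch(V^{\lor})\}.
$$
Multiply the expansions
\begin{align*}
\Td(V)&=1+\tfrac{1}{2}v_{1}+\tfrac{1}{12}(v_{1}^{2}+v_{2})+\tfrac{1}{24}v_{1}v_{2}+\cdots,
\\
\ch(V^{\lor})-3&=-v_{1}+\tfrac{1}{2}(v_{1}^{2}-2v_{2})-\tfrac{1}{6}(v_{1}^{3}-3v_{1}v_{2}+3v_{3})
\\
&\qquad+\tfrac{1}{24}(v_{1}^{4}-4v_{1}^{2}v_{2}+4v_{1}v_{3}+2v_{2}^{2}-4v_{4}).
\end{align*}
The degree $4$ part of the product is $-(v_{1}v_{3}+2v_{4})/12$, and likewise for $U$. By \eqref{v},
\begin{equation}\label{f1}
\begin{aligned}
12(a_{1}-3a_{0})&=v_{1}v_{3}+2v_{4}-u_{1}u_{3}
\\
&=c_{1}c_{3}-u_{1}u_{3}+n_{2}(c_{1}^{2}+2c_{2})+3n_{3}c_{1}+2n_{4}.
\end{aligned}
\end{equation}

Taking residues gives an exact sequence $0\to\cO_{Y_{0}}\to\bigoplus_{i}\cO_{D_{i}}\to\cQ\to0$. Hence
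$$
\ch(\cQ)=\sum_{i}(1-e^{-x_{i}})-y=n_{2}+\tfrac{1}{2}n_{3}+\tfrac{1}{12}(2n_{4}-n_{2}^{2}).
$$
We have $\Td(T\cY)=\Td(V)$ on each $D_{i}$, and $v_{2}=c_{2}+n_{2}$. The Riemann-Roch theorem gives
\begin{equation}\label{f2}
12\chi(\cQ)=n_{2}(c_{1}^{2}+c_{2})+3n_{3}c_{1}+2n_{4}.
\end{equation}

Finally, choose the frame $\eta$ to be a rational section of $g_{*}\Lambda^{3}T^{\lor}$ on $B$. Its divisor shows that $c_{1}+\fK$ is represented by a divisor contained in other fibers, where $U=T$. Thus $(c_{1}+\fK)u_{3}=(c_{1}+\fK)c_{3}$. By Step 1 and \eqref{v},
\begin{equation}\label{f3}
\int_{\varSigma}c_{3}(U)-\kappa=(u_{1}-c_{1}-\fK)u_{3}=u_{1}u_{3}-c_{1}c_{3}-\fK c_{3}.
\end{equation}
Adding \eqref{f1} and \eqref{f3} and subtracting \eqref{f2}, we get \eqref{goal}. \qed

\subsection{The coefficient of $a_{1}$}

\begin{example}\label{ex}
Let $X$ be a Calabi-Yau threefold, and let $\cX=\cY$ be the blowing-up of $X\times{\bf P}^{1}$ at a point of $X\times\{0\}$. This is a semi-stable family on which $\tB$ is constant, so $\alpha=0$. Its central fiber consists of the proper transform $D_{1}$ of $X$ and of $D_{2}={\bf P}^{3}$. They meet along ${\bf P}^{2}$, and $\fK=3D_{2}$. Formula \eqref{alpha} gives $12\alpha=3-3\cdot1=0$, as it should.

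Let $\sigma$ be the blowing-up of this ${\bf P}^{2}$, whose normal bundle is $\cO(1)\oplus\cO(-1)$. Let $l$ be its hyperplane class. Integration along $E\to{\bf P}^{2}$ sends $c_{1}(H)^{k}$ to $0,1,0,l^{2}$ for $k=0,1,2,3$. On ${\bf P}^{2}$ we have $\Td(T\cY)=1+\frac{3}{2}l+\frac{11}{12}l^{2}$ and $\ch(\Omega^{1}_{\cY})=4-3l+\frac{5}{2}l^{2}$. Since $\Td(U)=\Td(T\cY)/\Td(H)$,
$$
a_{1}=\int_{{\bf P}^{2}}\Td(T\cY)\Bigl\{\frac{7}{6}+\frac{31}{120}l^{2}-\Bigl(\frac{1}{6}+\frac{l^{2}}{120}\Bigr)\ch(\Omega^{1}_{\cY})\Bigr\}=\frac{61}{60}.
$$
With $2a_{1}$ in place of $a_{1}$, the formula of Theorem~\ref{main2} would give $61/60$ instead of $0$.
\end{example}

\section{Degenerations with ordinary double points}\label{s5}

Formula \eqref{alpha} also gives \cite[Th.\,5.2]{Y14}, without a locality theorem or a reference family.

\begin{corollary}
Suppose that $\cX$ is smooth and that the singularities of $X_{0}$ are $m$ ordinary double points. Then $\alpha=m/6$.
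\end{corollary}

\begin{proof}
The fiber $X_{0}$ is connected and normal, hence integral. So a generator of $f_{*}K_{\cX}$ at $0$ vanishes nowhere near $X_{0}$. After the base change $t=s^{2}$, the total space still has trivial dualizing sheaf near the central fiber, and it has $m$ singular points $z_{0}^{2}+\cdots+z_{3}^{2}=s^{2}$. Blowing them up gives a semi-stable reduction with $\nu=2$.

The exceptional divisors are disjoint smooth quadric threefolds, and they support $\fK$. Each meets the proper transform of $X_{0}$ in a smooth quadric surface. Both quadrics have Euler number $4$. Hence the first sum in \eqref{alpha} is $4m$ and the second vanishes, so $\alpha=4m/24$.
\end{proof}

\end{document}
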